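\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{THM}{Main Theorem}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\x}{\times}
\newcommand{\rar}{\longrightarrow}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\holim}{\operatorname*{holim}}

\begin{document}

\title{Uniqueness of higher string topology operations}
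\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the string topology operations of a closed oriented manifold parametrized by the homology of moduli spaces of Riemann surfaces are determined, in every genus and degree, by the operations of Sullivan chord diagrams and the unit of the loop product. As applications, we prove for closed cobordisms Godin's conjecture that her operations are oriented homotopy invariants, and the conjecture of Wahl and Westerland that they agree rationally with the operations on the Hochschild homology of a Poincar\'e duality model. The main tool is a deformation that turns a compact family of fat graphs into a family of chord diagrams once incoming circles have been added.
\end{abstract}

\maketitle

The homology of the free loop space $LM$ of a closed oriented manifold carries the loop product and the rotation operator of Chas and Sullivan \cite{CS}. They belong to an action of the homology of the moduli spaces of Riemann surfaces with boundary, and such an action has been built in two very different ways. Godin \cite{God} obtains it from Pontryagin--Thom collapse maps over a space of fat graphs, using the smooth structure of $M$. Wahl and Westerland \cite{WW} obtain it, rationally and for simply connected $M$, from an action of Sullivan diagrams on the Hochschild complex of a Poincar\'e duality model of $M$.

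Godin conjectured that her operations depend only on the oriented homotopy type of $M$ \cite[\S1.2]{God}. Wahl and Westerland conjectured in the introduction of \cite{WW} that the geometric operations agree with theirs. Both statements are known for the Batalin--Vilkovisky structure \cite{CKS,FT1}, \cite[\S6.6]{WW}, and there are comparison theorems for the coproduct and the cobracket \cite{NW,CV}. In all genera, Bianchi \cite{Bia} has constructed a homotopy invariant field theory on mapping spaces, and Barkan, Steinebrunner and Zhang \cite{BSZ} a very general one on Hochschild homology. Both papers leave agreement with the earlier geometric constructions as an expectation.

In this paper we prove the two conjectures for Godin's operations of closed cobordisms, in every genus and every homological degree.
\begin{itemize}
\item With any coefficients and any fundamental group, these operations are preserved by orientation preserving homotopy equivalences (Corollary~\ref{invariance}).
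\item If $M$ is simply connected, they are rationally dual to the operations of Wahl and Westerland (Corollary~\ref{agree}). In particular they factor through the harmonic compactification of moduli space, and are given by finite formulas in any Poincar\'e duality model of $M$.
\end{itemize}

Both results come from a uniqueness theorem. A fat graph defining an operation consists of incoming circles together with a \emph{ghost graph} attached to them. When the ghost graph is a forest, the fat graph is a Sullivan chord diagram. The operation is then an intersection with a diagonal in a power of $M$, and even in families there is only one way to perform it. Cycles in the ghost graph are what makes a comparison hard. Geometrically they contribute Euler classes of vector bundles that vary over moduli space, whereas algebraically they contribute fixed elements of a Frobenius algebra. Cohen and Godin \cite{CG} conjectured that such cycles can be avoided, in the sense that chord diagrams already model moduli space, but this is false \cite[\S1.3]{God}. We show that they can be avoided after adding incoming circles. This costs nothing, because one may feed the unit of the loop product into the new circles.

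\medskip

We now give the precise statement. Let $S$ be a connected cobordism from $p\ge1$ circles to $q\ge1$ circles, with mapping class group $\Ga_S$. Let $\C(S)\to B\Ga_S$ be its space of chord diagrams. A class $y\in H_*(\C(S))$ defines an operation $\Theta(y)\colon H_*(LM^p)\to H_*(LM^q)$, as in the work of Cohen--Godin \cite{CG} and Chataur \cite{Cha}; see Section~\ref{chordops}. Write $[M]\in H_*(LM)$ for the fundamental class of the constant loops. We call a collection of operations $\mu(z)\colon H_*(LM^p)\to H_*(LM^q)$, given for all $S$ and all $z\in H_*(B\Ga_S)$, a \emph{system of string operations} if it has two properties.
\begin{itemize}
\item[(C)] If $z$ is the image of $y\in H_*(\C(S))$, then $\mu(z)\doteq\Theta(y)$.
\item[(U)] If $z'$ is obtained from $z$ by gluing a pair of pants to one outgoing circle, so that there is one more incoming circle, then $\mu(z')(a\x[M])\doteq\mu(z)(a)$.
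\end{itemize}
Here $\doteq$ is equality up to sign conventions, in the sense of Section~\ref{conventions}.

\begin{THM}[Theorems~\ref{unique} and~\ref{algebraic}]\hfill
\begin{enumerate}
\item For every $S$ there is a cobordism $S^+$, obtained from $S$ by adding incoming circles, and a map $f\colon B\Ga_S\to\C(S^+)$, such that every system of string operations on every closed oriented manifold $M$ satisfies
$$\mu(z)(a)\doteq\Theta(f_*z)\big(a\x[M]\x\dots\x[M]\big).$$
\item If $M$ is simply connected and $B$ is any Poincar\'e duality model of $M$, then the Wahl--Westerland operations on $HH_*(B)\cong H^*(LM;\QQ)$ are dual to a system of string operations.
\end{enumerate}
\end{THM}

\noindent{\bf Using the theorem.} To identify a construction of higher operations with the others, it is enough to verify (C) and (U). Property (U) follows from (C) and the gluing axiom of a field theory. Property (C) holds whenever the umkehr maps over chord diagrams are defined fibrewise over the evaluation maps to powers of $M$, by Proposition~\ref{local}. For a single diagonal, this description of umkehr maps is due to Klein and Cohen--Klein \cite{Kle,CK}. Its algebraic counterpart, Lemma~\ref{modulemap}, is a family version of an argument of F\'elix and Thomas \cite{FT2}.

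Our results concern homology and closed cobordisms. We do not treat the open sector. We also do not treat the compactified operations of \cite{PR,DPR}, so the part of the conjecture of \cite{WW} that refers to them is not settled here. The Main Theorem does not depend on Godin's construction. The two corollaries take her construction and her gluing theorem as given, in the form recalled in Section~\ref{godin}.

\medskip

Section~\ref{graphs} sets up the spaces of graphs and constructs the map $f$. Section~\ref{umkehr} defines the chord diagram operations and proves the first part of the Main Theorem. Section~\ref{hochschild} proves the second part, and Section~\ref{applications} gives the applications.

\section{Conventions and terminology}\label{conventions}

Throughout, $M$ is a closed connected oriented smooth manifold of dimension $d$, and $LM^p$ means $(LM)^p$. Homology has coefficients in a commutative ring $\kk$, which is $\QQ$ or $\RR$ in Section~\ref{hochschild}.

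A \emph{cobordism} $S$ is a connected compact oriented surface whose boundary consists of $p\ge1$ incoming and $q\ge1$ outgoing parametrized circles. The group $\Ga_S$ fixes the boundary pointwise. We put $m=-d\chi(S)$, so that a class of degree $i$ gives an operation of degree $i-m$. Our operations act on homology and those of \cite{WW} on cohomology. Our incoming circles are therefore their outgoing ones, that is, their white vertices.

Operations are naturally twisted by the line $\det H_1(S,\partial_{in}S;\Z)^{\ot d}$. The group $\Ga_S$ acts trivially on this line, since $H_1(S,\partial_{in}S)$ is an iterated extension of trivial representations and a symplectic one. We fix a generator for each $S$. Signs follow the Koszul rule, but the literature differs on the choice of generator and on the order of the tensor factors. We write $\doteq$ for equality up to a sign that depends only on $d$, on the cobordisms involved and on the degrees of the classes. Such a sign never depends on $M$.

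Diagrams and local systems of chain complexes are regarded in the derived $\infty$--category. Over a field, a morphism between constant diagrams $C\to C'$ on a category $\I$ is a class in $H^*(|\I|;\Hom(C,C'))$. It assigns a map $H(C)\to H(C')$ to each class in $H_*(|\I|)$.

\section{Graphs and chord diagrams}\label{graphs}

In this section we recall the graph model of moduli space and its map to Sullivan diagrams. We then show that a whole moduli space can be pushed into a space of chord diagrams by adding incoming circles.

\subsection{Admissible graphs}
An \emph{admissible graph} of type $S$ is a fat graph that thickens to $S$ and whose incoming boundary cycles are disjoint embedded circles. Each boundary cycle contains one leaf, which marks its starting point. All vertices are at least trivalent when leaves are counted, but otherwise we treat leaves as markings and not as edges. The edges that are not on the incoming circles are the \emph{ghost edges}. Together with all the vertices they form the \emph{ghost graph}.

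A \emph{metric} gives each edge a length in $(0,1]$, so that each incoming circle has length $1$. Metric admissible graphs form a space $\M(S)$, in which edges may shrink to length zero when collapsing them gives an admissible graph of the same type.

A \emph{Sullivan diagram} is a class of admissible graphs modulo collapses of ghost edges \cite[Def.~2.7]{WW}. For a diagram $s$, let $\bar e_s$ be the product of simplices formed by the lengths on its incoming circles, with length zero allowed. These cells glue to a CW complex $SD(S)$, the harmonic compactification. Forgetting the ghost lengths gives a map $\pi\colon\M(S)\to SD(S)$. We use the following facts.

\begin{thm}[{\cite[Thms.~A, B, D]{Ega}, \cite[Thm.~1.1]{EK}, \cite[Thms.~2.6, 2.13]{WW}}]\label{models}
Thickening graphs gives a homotopy equivalence $\M(S)\simeq B\Ga_S$. The nerve of the finite category of admissible graphs is a deformation retract of $\M(S)$. The complex of black and white graphs of \cite{WW} computes $H_*(B\Ga_S)$, compatibly with gluing. Its quotient complex of Sullivan diagrams is the cellular complex of $SD(S)$, and the quotient map induces $\pi_*$.
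\end{thm}

\subsection{Chord diagrams}
A \emph{chord diagram} is an admissible graph whose ghost graph is a forest. Let $\C(S)\subset\M(S)$ be the space of metric chord diagrams. It is connected \cite{CG}. It is open, because a cycle of ghost edges survives every collapse. Being a chord diagram depends only on the underlying Sullivan diagram, so $\C(S)=\pi^{-1}(U)$ for an open union of cells $U\subset SD(S)$.

Let $\J$ be the category whose objects are the cells of $U$. A morphism $s\to s'$ is a set of edges on the incoming circles of $s$ whose collapse gives $s'$. The nerve $|\J|$ is the part of the barycentric subdivision of $SD(S)$ spanned by the barycentres lying in $U$. Since the complement of $U$ is a subcomplex, $|\J|$ is a deformation retract of $U$. In the same way, $\C(S)$ is equivalent to the nerve of the category of chord diagrams.

\subsection{Adding incoming circles}
Let $T$ be a finite ordered subset of $\{1,\dots,q\}\x(0,1)$, and write its elements as $t=(j_t,x_t)$. For $G\in\M(S)$, parametrize each outgoing cycle by $[0,1]$, starting at its leaf and proportionally to length. Then $t$ determines a point of $G$, the \emph{foot} of $t$, together with a side of $G$ at that point.

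At each foot, on that side, attach a ghost edge of length $1$, the \emph{stem}. At its other end attach a new incoming circle, with its leaf at the point of attachment. The feet move continuously with $G$. When a foot reaches a vertex, or meets a foot on the other side of its edge, a short edge collapses. We thus get a continuous map
$$\iota_T\colon\M(S)\rar\M(S_T),$$
where $S_T$ has $|T|$ more incoming circles than $S$. This is an instance of the gluing by rescaled length of \cite{KLP,Ega}.

On thickened surfaces, $\iota_T$ forms the boundary connected sum with an annulus at each of the fixed boundary points $t\in T$. So under Theorem~\ref{models} it corresponds to gluing $|T|$ pairs of pants, one after the other, to the outgoing boundary.

\subsection{Cutting the ghost cycles}
For $G\in\M(S)$ and $t\in T$, let $\rho_t(G)$ be the distance in $G$ from the foot of $t$ to the union of the vertices, the incoming circles and the other feet. This is a continuous function on $\M(S)$. It is positive exactly when the foot lies in the interior of a ghost edge and is not the foot of another element of $T$.

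\begin{lem}\label{feet}
Let $K\subset\M(S)$ be compact. There is a set $T$ such that, for every $G\in K$, every cycle of the ghost graph of $G$ contains a foot with $\rho_t(G)>0$.
\end{lem}

\begin{proof}
The length of the shortest cycle is a positive continuous function on $\M(S)$, and the number of edges is bounded. So there is an $\ell>0$ such that every cycle of every $G\in K$ contains an edge of length at least $\ell$. Let $L$ bound the lengths of the outgoing cycles on $K$. Choose $T$ so that the numbers $x_t$ are algebraically independent over $\QQ$, and so that for each $j$ every open subinterval of $(0,1)$ of length $\ell/L$ contains at least three $x_t$ with $j_t=j$.

Let $e$ be a ghost edge of $G\in K$ of length at least $\ell$. Its two sides are traversed in opposite directions by outgoing cycles, of lengths $L_1$ and $L_2$ say; they may be the same cycle. The first side carries three distinct feet $t_1,t_2,t_3$ in the interior of $e$.

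Suppose that $\rho_{t_i}(G)=0$ for all three. Then each of them coincides with the foot of an element $t_i'$ on the second side. This means that $L_1x_{t_i}+L_2x_{t'_i}$ is independent of $i$, so the three points $(x_{t_i},x_{t_i'})\in\RR^2$ are collinear. The six elements $t_i,t_i'$ are distinct, so collinearity is a non-trivial polynomial relation with integer coefficients among the $x_t$. This contradicts the choice of $T$.
\end{proof}

\begin{thm}\label{cutting}
For every cobordism $S$ there is a set $T$ such that $\iota_T\colon\M(S)\to\M(S_T)$ is homotopic to a map with values in $\C(S_T)$.
\end{thm}

\begin{proof}
By Theorem~\ref{models}, the space $\M(S)$ has a compact deformation retract $K$. It is enough to deform $\iota_T|_K$, where $T$ is chosen as in Lemma~\ref{feet}.

Suppose $\rho_t(G)>0$. The foot of $t$ divides a ghost edge of $G$ into two halves $e_1,e_2$, named in the order in which they are traversed on the side of $t$. We define a move on $\iota_T(G)$ with a parameter $h\in[0,1]$.
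\begin{itemize}
\item For $h\le\frac12$, give the stem of $t$ length $1-2h$. At $h=\frac12$ the edges $e_1$ and $e_2$ meet the new circle at a common vertex.
\item For $h\ge\frac12$, pull $e_1$ and $e_2$ apart along the new circle. That is, expand their common vertex into an edge of that circle of length $h-\frac12$, shorten the other edge of the circle by the same amount, and keep the leaf at the end of $e_1$.
\end{itemize}
The incoming circles stay disjoint, because the foot lies on no old circle and is not another foot. So the move is a path in $\M(S_T)$. For $h>\frac12$ it cuts the ghost graph at the foot of $t$. The moves for different $t$ take place at different points and can be made simultaneously.

For $\eta>0$ and $r\in[0,1]$, let $H^\eta_r(G)$ be the result of making, for every $t$ with $\rho_t(G)>0$, the move with parameter
$$h=r\cdot\min\{1,\rho_t(G)/\eta\}.$$
The parameter tends to $0$ with $\rho_t$, so $H^\eta$ is a continuous homotopy starting at $\iota_T$.

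The ghost graph of $H^\eta_1(G)$ is obtained from that of $G$ by cutting at the feet with $\rho_t(G)>\eta/2$ and adding stems. The stems lie on no cycle. Hence $H_1^\eta(G)$ is a chord diagram exactly when every ghost cycle of $G$ contains a foot with $\rho_t(G)>\eta/2$. The set of such $G$ is open, being the preimage of $\C(S_T)$, and it grows as $\eta$ decreases. By Lemma~\ref{feet} these sets cover $K$. So one of them contains $K$.
\end{proof}

\section{Umkehr maps}\label{umkehr}

We now show that a family of chord diagrams has exactly one umkehr map that is defined fibrewise over the evaluation maps. This gives the operations $\Theta$, and with Theorem~\ref{cutting} the first part of the Main Theorem.

\subsection{Three graphs}\label{three}
Let $s$ be an object of $\J$. Let $X_s$ be the union of its incoming circles, $V_s$ the set of vertices of $X_s$, and $Q_s$ the set of ghost trees. There is a surjection $V_s\to Q_s$, and $|V_s|-|Q_s|=-\chi(S)$. Contracting each ghost tree gives a graph $W_s$ with vertex set $Q_s$ and the same edges as $X_s$.

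Each edge of $X_s$ is traversed exactly once by an outgoing cycle. Each outgoing cycle traverses at least one such edge, since it cannot stay inside a ghost tree. So the outgoing cycles form a disjoint union $Y_s$ of $q$ circles, again with the same edges. We orient the edges of the three graphs compatibly, and we base the circles of $X_s$ and $Y_s$ at their leaves. The maps
$$X_s\rar W_s\longleftarrow Y_s$$
are natural in $s$. Evaluation at the vertices is a fibration $\Map(X_s,M)\to M^{V_s}$, and its pullback along the diagonal $i_s\colon M^{Q_s}\to M^{V_s}$ is $\Map(W_s,M)$.

The diagonal $i_s$ has codimension $m$. The kernel of $\Z^{V_s}\to\Z^{Q_s}$ is $H_1(W_s,X_s)=H_1(S,\partial_{in}S)$. So the generator fixed in Section~\ref{conventions} orients the normal bundles of all the $i_s$ compatibly.

\begin{lem}\label{cartesian}
For a morphism $s\to s'$ of $\J$, the submanifolds $M^{Q_s}$ and $M^{V_{s'}}$ of $M^{V_s}$ meet transversally in $M^{Q_{s'}}$. The resulting square is homotopy cartesian.
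\end{lem}

\begin{proof}
We may assume that one edge is collapsed. Its endpoints $v,v'$ lie in different ghost trees, since otherwise $s'$ would have a ghost cycle. Hence the projection $M^{V_s}\to M\x M$ to the coordinates $v,v'$ is still a product projection when restricted to $M^{Q_s}$. So $i_s$ is a map of fibre bundles over $M\x M$, and $i_{s'}$ is its restriction to the diagonal.
\end{proof}

\subsection{Local umkehr maps}
Let $\F_s=(i_s)_!\kk$ be the local system on $M^{V_s}$ whose stalks are the chain complexes of the homotopy fibres of $i_s$. Its homology is $H_*(M^{Q_s})$. Poincar\'e duality on $M^{V_s}$ gives
\begin{equation}\label{PD}
H^b(M^{V_s};\F_s)\cong H_{d|V_s|-b}(M^{Q_s}).
\end{equation}
This group is zero for $b<m$. For $b=m$ it is free of rank one, generated by the class $\tau_s$ that corresponds to the fundamental class.

Let $\I\to\J$ be a functor, and put $P_\I=\hocolim_{\I^{op}}M^{V_s}$. Let $\F$ be the local system of chains on the homotopy fibres of $\hocolim_{\I^{op}}M^{Q_s}\to P_\I$. By Lemma~\ref{cartesian}, its restriction to $M^{V_s}$ is $\F_s$. A \emph{local umkehr map} over $\I$ is a class in $H^m(P_\I;\F)$, or equivalently a morphism $\kk\to\Sigma^m\F$ of local systems.

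\begin{prop}\label{local}
There is exactly one local umkehr map $\tau$ over $\I$ that restricts to $\tau_s$ for every object. It is preserved by orientation preserving homotopy equivalences of $M$.
\end{prop}

\begin{proof}
Consider the spectral sequence
$$H^a\big(\I;H^b(M^{V_s};\F_s)\big)\Longrightarrow H^{a+b}(P_\I;\F).$$
It vanishes for $b<m$, so $H^m(P_\I;\F)=\lim_\I H^m(M^{V_s};\F_s)$. We have to check that $\tau_s$ restricts to $\tau_{s'}$ along a morphism $s\to s'$.

The augmentation $\F_s\to\kk$ corresponds under \eqref{PD} to $(i_s)_*$, which is injective because $M^{Q_s}$ is a retract of $M^{V_s}$. It takes $\tau_s$ to the cohomology class dual to the submanifold $M^{Q_s}$. These dual classes restrict to one another by the transversality in Lemma~\ref{cartesian}. Hence so do the $\tau_s$.

The isomorphism \eqref{PD} is the cap product with a fundamental class. So an orientation preserving homotopy equivalence preserves each $\tau_s$, and by uniqueness it preserves $\tau$.
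\end{proof}

\subsection{The chord diagram operations}\label{chordops}
A point $w\in\bar e_s$ gives a based map from $X_s$ to $p$ standard circles, by arc length. Precomposition defines a homotopy equivalence
\begin{equation}\label{triv}
c_s\colon\bar e_s\x LM^p\rar\Map(X_s,M),
\end{equation}
natural in $s$. It identifies $\hocolim_{\J^{op}}\Map(X_s,M)$ with $|\J|\x LM^p$. The same construction applies to $Y_s$, using the product of simplices of metrics on $Y_s$.

The homology of $\Map(X_s,M)$ with coefficients in the pullback of $\F_s$ is the homology of $\Map(W_s,M)$. So the pullback of $\tau$ along the evaluation maps induces the first arrow in
\begin{align*}
H_*(|\J|\x LM^p)&\rar H_{*-m}\big(\hocolim_{\J^{op}}\Map(W_s,M)\big)\\
&\rar H_{*-m}(|\J|\x LM^q)\rar H_{*-m}(LM^q).
\end{align*}
The second arrow is restriction to $Y_s$ and the third is the projection.

\begin{Def}
For $y\in H_*(\C(S))$, view $\pi_*y$ as a class in $H_*(U)=H_*(|\J|)$. We let $\Theta(y)(a)$ be the image of $\pi_*y\x a$ under the above composite.
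\end{Def}

By Proposition~\ref{local}, one gets the same operation from any functor $\I\to\J$ whose nerve carries $\pi_*y$, and from any local umkehr map over $\I$ with the right restrictions to objects. In particular $\Theta$ is the operation obtained from Thom collapses in \cite{CG,Cha}; see Lemma~\ref{collapse}. For a pair of pants with two incoming circles, it is the loop product \cite{CJ}.

\begin{thm}\label{unique}
Let $T$ be as in Theorem~\ref{cutting}, and let $f\colon B\Ga_S\simeq\M(S)\to\C(S_T)$ be a map homotopic to $\iota_T$ in $\M(S_T)$. Every system of string operations $\mu$ on $M$ satisfies
$$\mu(z)(a)\doteq\Theta(f_*z)\big(a\x[M]^{\x|T|}\big)$$
for all $z\in H_*(B\Ga_S)$ and $a\in H_*(LM^p)$. The right hand side is preserved by orientation preserving homotopy equivalences of $M$.
\end{thm}

\begin{proof}
The class $(\iota_T)_*z$ is obtained from $z$ by gluing $|T|$ pairs of pants. Applying (U) $|T|$ times gives
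$$\mu(z)(a)\doteq\mu\big((\iota_T)_*z\big)\big(a\x[M]^{\x|T|}\big).$$
The class $(\iota_T)_*z$ is the image of $f_*z$, so (C) gives the formula. The map $f$ does not depend on $M$, and the last statement follows from Proposition~\ref{local}.
\end{proof}

\begin{lem}\label{gluing}
A collection of operations that satisfies {\rm (C)} and is compatible with gluing and disjoint union of cobordisms also satisfies {\rm (U)}.
\end{lem}

\begin{proof}
By (C), the generator in degree zero for the pair of pants acts as the loop product. So $\mu(z')(a\x[M])$ is, up to $\doteq$, the class $\mu(z)(a)$ multiplied by $[M]$ in one factor. The class $[M]$ is the unit of the loop product.
\end{proof}

\section{Hochschild complexes of graphs}\label{hochschild}

In this section $M$ is simply connected. We write the action of \cite{WW} on chord diagrams as a composite of maps between Hochschild complexes of the graphs $Y_s$, $W_s$ and $X_s$. Iterated integrals then match it, step by step, with the composite defining $\Theta$.

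A \emph{Poincar\'e duality model} of $M$ is a finite dimensional commutative dg-algebra $B$ over $\QQ$ with $B^0=\QQ$ and $B^1=0$, together with two further data. The first is a zigzag of quasi-isomorphisms to the polynomial forms on $M$. The second is a closed trace $B^d\to\QQ$ that induces evaluation on the fundamental class and defines a perfect pairing on $B$. Such models exist by \cite{LS}. Integration over simplices gives the isomorphism $HH_*(B)\cong H^*(LM;\QQ)$ of \cite{Jon} used in \cite[\S6.6]{WW}. Its extension of scalars to $\RR$ is given by Chen's iterated integrals.

\subsection{The complexes}
Let $A$ be a commutative dg-algebra over a field $\kk$ of characteristic zero, and put $\bar A=A/\kk$. For a finite graph $Z$ with oriented edges and vertex set $V$, let
$$C^Z(A)=A^{\ot V}\ot\bigotimes_{\text{edges}}\ \bigoplus_{n\ge0}(\bar A[1])^{\ot n},$$
with the differential of the two-sided bar construction along each edge. An element has a label at each vertex and a word on each edge. For a circle with one vertex this is the normalized Hochschild complex $C(A)$.

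Filtering by the total length of the words shows that $C^Z(A)$ is homotopically flat over $A^{\ot V}$, and that $C^Z$ preserves quasi-isomorphisms. Identifying vertices and collapsing edges induce chain maps. These multiply the labels of identified vertices, and vanish if a collapsed edge carries a non-empty word. Collapsing an edge with distinct endpoints is a quasi-isomorphism, because the bar construction resolves $A$. For $s$ in $\J$ we have a map $r_s\colon C^{Y_s}(A)\to C^{W_s}(A)$ and an identification
$$C^{W_s}(A)=C^{X_s}(A)\ot_{A^{\ot V_s}}A^{\ot Q_s}.$$

If $Z$ is a union of $n$ based circles, there is a \emph{subdivision map} $\sigma\colon C(A)^{\ot n}\to C^Z(A)$. It puts the zeroth letter of each Hochschild chain at the base vertex, puts $1$ at the other vertices, and distributes the remaining letters over the edges in all order preserving ways. It is a chain map and commutes with collapses. Collapsing all but one edge of each circle gives a left inverse, so $\sigma$ is a quasi-isomorphism. We write $\sigma^X$ and $\sigma^Y$ for the subdivision maps of $X_s$ and $Y_s$.

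In the other direction there is a \emph{concatenation map}. On a circle with words $w_0,\dots,w_k$ and vertex labels $b_0,\dots,b_k$, starting at the base vertex, it is
$$b_0[w_0]\,b_1[w_1]\cdots b_k[w_k]\ \longmapsto\ \pm\, b_0[w_0|b_1|w_1|\cdots|b_k|w_k].$$
The $k$ new suspensions are supplied by the orientation of the simplex $\Delta^k$. Let $C^*(\bar e_s)$ be the cellular cochains, and define
$$\theta_s\colon C^{X_s}(A)\rar C^*(\bar e_s)\ot C(A)^{\ot p}$$
as follows. To evaluate $\theta_s(x)$ on a face of $\bar e_s$, collapse the edges that have length zero on that face and then concatenate along each circle. All faces are used here, including those that do not lie in $U$.

\begin{lem}\label{theta}
The map $\theta_s$ is a chain map, natural in $s$. The composite $\theta_s\sigma^X$ is the inclusion of the constant cochains.
\end{lem}

\begin{proof}
The Hochschild differential of a concatenated chain consists of internal differentials and of products of cyclically adjacent letters. All these terms occur in the differential of $C^{X_s}(A)$, except for the product of $b_i$ and $b_{i+1}$ when $w_i$ is empty, with indices taken modulo $k+1$. That term is the value on the face where the $i$th edge is collapsed. So $\theta_s$ is a chain map. Naturality is clear from the definition.

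On a vertex of $\bar e_s$, the composite $\theta_s\sigma^X$ is the identity. On a face of positive dimension it inserts the letter $1$ in a position other than the zeroth, which gives zero in the normalized complex.
\end{proof}

\subsection{The algebraic umkehr map}
Now take $A=B$, and put $R_s=B^{\ot V_s}$ and $N_s=B^{\ot Q_s}$. Then $R$ is a diagram of algebras on $\J$, and $N$ is a diagram of $R$--modules. Let
$$u_s\colon N_s\rar R_s$$
be the adjoint of the multiplication $R_s\to N_s$ with respect to the pairings. It is the tensor product of the iterated coproducts of $B$, one for each ghost tree, and it is an $R_s$--linear map of degree $m$. The cocycle $u_s(1)$ represents the non-zero class dual to $M^{Q_s}\subset M^{V_s}$. We fix the sign of $u_s$ by the orientation of the normal bundle from Section~\ref{three}.

The Frobenius identity says that multiplying an output of one iterated coproduct with an output of another gives the iterated coproduct of the product of their inputs. So $u$ is natural in $s$ up to sign. The signs are correct because the dual classes restrict to one another. Extending scalars gives a natural map $\hat u_s\colon C^{W_s}(B)\to C^{X_s}(B)$.

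\begin{lem}\label{modulemap}
In the derived category of diagrams of $R$--modules, $u$ is the only morphism $N\to R$ of degree $m$ that takes $1\in H^0(N_s)$ to the dual class of $M^{Q_s}$ for every $s$.
\end{lem}

\begin{proof}
Suppose that $s\to s'$ collapses one edge, with endpoints $v,v'$. They lie in different trees, so $N_s$ is free over the factor $B\ot B$ of $R_s$ indexed by $v,v'$. Hence $R_{s'}\ot^L_{R_s}N_s\to N_{s'}$ is a quasi-isomorphism. The same then holds for every morphism of $\J$, and therefore
$$\RHom_R(N,R)\simeq\holim_\J\RHom_{R_s}(N_s,R_s).$$
As a module over itself, $R_s$ is a shift of its linear dual. So $\RHom_{R_s}(N_s,R_s)$ is a shift of the linear dual of $N_s$, and by duality for $N_s$ it is equivalent to $N_s[-m]$. Its cohomology vanishes below degree $m$ and is spanned by $u_s$ in degree $m$.

The spectral sequence of the homotopy limit now shows that a morphism of degree $m$ is determined by its restrictions to the objects. Each restriction is a multiple of $u_s$, and is determined by its value on $1$.
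\end{proof}

\subsection{The action of Sullivan diagrams}
Wahl and Westerland \cite[Thm.~6.7]{WW} define a chain map
$$\Phi\colon C_*(SD(S))\ot C(B)^{\ot q}\rar C(B)^{\ot p}.$$
A class $z\in H_*(B\Ga_S)$ acts through $\pi_*z$, and this action is compatible with gluing and disjoint union \cite[Thm.~2.6, Cor.~6.8]{WW}. The value of $\Phi$ on a diagram is found in three steps \cite[\S\S6.2, 6.5]{WW}.
\begin{enumerate}
\item Place the zeroth letter of the $j$th Hochschild chain at the leaf of the $j$th outgoing cycle. Sum over all order preserving ways of placing the other letters on the edges of $X_s$ traversed by that cycle.
\item Regard each component of the ghost graph as an open cobordism, from the leaves of outgoing cycles that it carries to its vertices on the circles. Apply the open topological field theory of the Frobenius algebra $B$.
\item Read off a Hochschild chain along each incoming circle, starting at its leaf.
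\end{enumerate}
Restricting $\Phi$ along the characteristic map of $\bar e_s$ gives maps
$$\Phi_s\colon C(B)^{\ot q}\rar C^*(\bar e_s)\ot C(B)^{\ot p},$$
which are natural in $s$.

\begin{lem}\label{formula}
For $s$ in $\J$ we have $\Phi_s\doteq\theta_s\,\hat u_s\,r_s\,\sigma^Y$, with a sign independent of $s$.
\end{lem}

\begin{proof}
Consider first the top cell of $\bar e_s$. Step (1) is $\sigma^Y$. Every ghost component thickens to a disc, and $B$ is commutative. So in step (2) each component multiplies its inputs and applies an iterated coproduct, which is $\hat u_sr_s$. Step (3) is concatenation.

On another face, no letters are placed on the collapsed edges. The ghost surfaces of the face are obtained from those of $s$ by gluing on a product for each collapsed edge. By functoriality of the open field theory, step (2) is then $\hat u_sr_s$ followed by multiplication of the labels at the two ends of each collapsed edge. This is the definition of $\theta_s$ on that face.

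The orientation data of \cite[\S6.3]{WW} consist of an orientation of the cell and a generator of $\det H_1(W_s,X_s)^{\ot d}$. For our fixed generator, their operation in step (2) involves $\pm u_s$ and is natural in $s$, as $u_s$ is. Since $\J$ is connected, the sign is constant.
\end{proof}

\subsection{Comparison}
We work with real coefficients and with maps from graphs that are smooth on each edge. For a finite graph $Z$ with vertex set $V$, iterated integration along the edges is a quasi-isomorphism of dg-algebras
$$I\colon C^Z(\Om(M))\rar\Om(\Map(Z,M)),$$
where words are multiplied by the shuffle product \cite{Che,GTZ}. This uses that $M$ is simply connected. The map $I$ is natural for identifications of vertices and for collapses of edges. On $\Om(M)^{\ot V}$ it is the pullback along evaluation at the vertices.

Chen's formula for an iterated integral along a composite path says that $I\sigma$ is the iterated integral along the whole circle. Iterated integrals are also unchanged by a family of reparametrizations. So for the map $c_s$ of \eqref{triv} we have
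\begin{equation}\label{chen}
c_s^*\,I\,\sigma^X=\mathrm{pr}^*\,I,
\end{equation}
where $\mathrm{pr}\colon\bar e_s\x LM^p\to LM^p$ is the projection. The same holds for $Y_s$.

\begin{thm}\label{algebraic}
Let $M$ be simply connected and let $B$ be a Poincar\'e duality model of $M$. Under $HH_*(B)\cong H^*(LM;\QQ)$, the operations of Wahl and Westerland are dual to a system of string operations on $M$.
\end{thm}

\begin{proof}
By Lemma~\ref{gluing} it suffices to prove (C), and we may extend scalars to $\RR$. We show that on $H_*(|\J|)$ both $\Phi$ and the dual of $\Theta$ are given by the morphism of constant diagrams
\begin{equation}\label{common}
(\sigma^X)^{-1}\,\hat u\;r\;\sigma^Y\colon\ C(B)^{\ot q}\rar C(B)^{\ot p}.
\end{equation}

\smallskip
\emph{The algebraic side.} The characteristic maps of the cells give a map $|\J|\simeq\hocolim_{\J^{op}}\bar e_s\to SD(S)$ that is homotopic to the inclusion. So the restriction of $\Phi$ to $H_*(|\J|)$ is represented by the natural transformation $(\Phi_s)$. Its target is identified with the constant diagram $C(B)^{\ot p}$ by the inclusion of the constant cochains. By Lemma~\ref{theta}, this identification makes $\theta$ the inverse of $\sigma^X$. Lemma~\ref{formula} then gives \eqref{common}.

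\smallskip
\emph{The geometric side.} The dual of $\Theta$ is represented by the morphism of diagrams
$$C^*(\Map(Y_s,M))\rar C^*(\Map(W_s,M))\stackrel{\tau^*}{\rar}C^*(\Map(X_s,M)),$$
whose source and target are made constant by \eqref{triv}. Use iterated integrals and the zigzag from $\Om(M)$ to $B$ to identify the three terms with $C^{Y_s}(B)$, $C^{W_s}(B)$ and $C^{X_s}(B)$. The first arrow becomes $r$. By \eqref{chen}, the identifications with constant diagrams become $\sigma^Y$ and $\sigma^X$. It remains to show that $\tau^*$ becomes $\hat u$.

For a space $E$, the linear dual of the chains with coefficients in a local system is a $C^*(E)$--module, naturally in $E$ and in the local system. Apply this to $\tau\colon\kk\to\Sigma^m\F$ over the spaces $M^{V_s}$. We get a morphism of degree $m$ of diagrams of modules over $C^*(M^{V_s})$,
$$\tau^\flat\colon C^*(M^{Q_s})\rar C^*(M^{V_s}).$$
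It takes $1$ to the image of $\tau_s$ under the augmentation, which is the dual class of $M^{Q_s}$. Applying the same construction over $\Map(X_s,M)$ gives $\tau^*$. So $\tau^*$ is a morphism of $C^*(\Map(X_s,M))$--modules, and pullback along evaluation intertwines $\tau^\flat$ and $\tau^*$.

Iterated integrals respect products and evaluation at the vertices. Under our identifications, $\tau^\flat$ is therefore a morphism $N\to R$ of $R$--modules, and $\tau^*$ is a morphism of $C^{X}(B)$--modules that extends it. Since $C^{W}(B)=C^{X}(B)\ot^L_RN$, the map $\tau^*$ is the extension of scalars of $\tau^\flat$. Lemma~\ref{modulemap} gives $\tau^\flat=u$, and hence $\tau^*=\hat u$.
\end{proof}

\section{Applications}\label{applications}

We finally check that Godin's operations form a system of string operations, and draw the consequences.

\subsection{Godin's operations}\label{godin}
We first record why Thom collapses give local umkehr maps. This is the point of view of \cite{CK,CKS}.

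\begin{lem}\label{collapse}
Let $D\subset P$ be a closed submanifold with a tubular neighbourhood $\nu$, and let $E\to P$ be a fibration. The collapse map $E_+\to(E|_D)^\nu$ defined by a lift of the tubular neighbourhood to $E$ is induced by pulling back to $E$ a fibrewise map over $P$. This fibrewise map depends continuously on the tubular neighbourhood and does not depend on the lift.
\end{lem}

\begin{proof}
Consider the fibration over $P$ whose fibre at $b$ is the Thom space of $\nu$ over the homotopy fibre of $D\to P$ at $b$. It has the following section. A point outside $\nu$ goes to the base point. A point $b=(x,v)$ of $\nu$ goes to the vector $v$ together with the radial path from $b$ to $x$.

Pulling the section back to $E$ gives a map $E_+\to(E\x^h_PD)^\nu$. A lift of the tubular neighbourhood is a choice of transport along the radial paths. So the collapse map is this map followed by the equivalence $E\x^h_PD\simeq E|_D$.
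\end{proof}

We use the following features of the construction in \cite{God}. Godin fixes an embedding of $M$ in a Euclidean space. Over a thickening of the category of admissible graphs, she constructs a stable map from the homotopy colimit of the spaces of incoming loops to a Thom spectrum over $\hocolim\Map(G,M)$. Her operation is this map, followed by the Thom isomorphism and by restriction to the outgoing cycles.

Over each simplex of graphs, the stable map is a composite of collapse maps and of the equivalences between $M$ and its path space. Each collapse belongs to an embedding that is pulled back, along evaluation maps, from an embedding of finite dimensional manifolds. The latter is built from diagonals of $M$ and the Euclidean embedding, and its tubular neighbourhood is lifted to the mapping spaces. The incoming loops enter only through their values at the vertices and through these lifts. Finally, the operations are compatible with gluing and disjoint union \cite[Thm.~1]{God}.

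\begin{prop}\label{godinsystem}
Godin's operations for closed cobordisms form a system of string operations.
\end{prop}

\begin{proof}
Restrict the construction to the category $\I$ of chord diagrams, whose nerve is equivalent to $\C(S)$. Passing to the underlying Sullivan diagram is a functor $\I\to\J$. For a chord diagram over $s$, the space of maps from its ghost forest to $M$ is naturally equivalent to $M^{Q_s}$.

Apply Lemma~\ref{collapse} to each collapse. The sections constructed there are given by a formula in the tubular neighbourhoods, so they fit together over the faces of the simplices of $\I$ as the collapse maps do. Their composite, followed by the Thom isomorphism, is a morphism $\kk\to\Sigma^m\F$ over $P_\I$. Its pullback along the evaluation maps is Godin's umkehr map.

On a single object, this morphism is the Pontryagin--Thom umkehr map of $i_s$, which is $\pm\tau_s$. The sign is constant because $\I$ is connected. By Proposition~\ref{local} the morphism is $\pm\tau$, which proves (C). Property (U) follows from Lemma~\ref{gluing}.
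\end{proof}

\subsection{The two conjectures}

\begin{cor}\label{invariance}
Let $h\colon M\to M'$ be an orientation preserving homotopy equivalence of closed connected oriented manifolds. For every cobordism $S$ and every $z\in H_*(B\Ga_S)$, the map $Lh$ intertwines Godin's operations of $z$ on $M$ and on $M'$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{unique} and Proposition~\ref{godinsystem} to both manifolds. The sign in the formula is the same for $M$ and $M'$.
\end{proof}

\begin{cor}\label{agree}
Let $M$ be simply connected and let $B$ be a Poincar\'e duality model of $M$. For every cobordism $S$ and every $z\in H_*(B\Ga_S;\QQ)$, the Wahl--Westerland operation
$$HH_*(B)^{\ot q}\rar HH_*(B)^{\ot p}$$
of $z$ corresponds under $HH_*(B)\cong H^*(LM;\QQ)$, up to $\doteq$, to the dual of Godin's operation of $z$.
\end{cor}

\begin{proof}
By Theorem~\ref{algebraic} and Proposition~\ref{godinsystem}, both collections are systems of string operations. Theorem~\ref{unique} expresses them by the same formula.
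\end{proof}

Each construction now inherits the properties of the other. For simply connected $M$, Godin's rational operation of a class $z$ depends only on the image of $z$ in $H_*(SD(S);\QQ)$. It depends on $M$ only through its rational homotopy type and fundamental class, and for formal $M$ it is computed by the three steps preceding Lemma~\ref{formula} from the cohomology ring. Conversely, the operations that Wahl and Westerland attach to classes of moduli space are independent of the model $B$, and are intersections with diagonals over families of chord diagrams.

\begin{thebibliography}{99}

\bibitem{BSZ} S.~Barkan, J.~Steinebrunner and A.~Y.~Zhang, \emph{Open 2D TFTs admit initial open-closed extensions}, arXiv:2509.02553.

\bibitem{Bia} A.~Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.

\bibitem{CS} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

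\bibitem{Cha} D.~Chataur, \emph{A bordism approach to string topology}, Int. Math. Res. Not. (2005); arXiv:math/0306080.

\bibitem{Che} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem{CV} K.~Cieliebak and E.~Volkov, \emph{String topology operations under Chen's iterated integrals and homotopy transfer}, arXiv:2607.03782.

\bibitem{CG} R.~L.~Cohen and V.~Godin, \emph{A polarized view of string topology}, London Math. Soc. Lecture Note Ser. 308 (2004), 127--154.

\bibitem{CJ} R.~L.~Cohen and J.~D.~S.~Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. 324 (2002), 773--798.

\bibitem{CK} R.~L.~Cohen and J.~R.~Klein, \emph{Umkehr maps}, Homology Homotopy Appl. 11 (2009), 17--33.

\bibitem{CKS} R.~L.~Cohen, J.~R.~Klein and D.~Sullivan, \emph{The homotopy invariance of the string topology loop product and string bracket}, J. Topol. 1 (2008), 391--408.

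\bibitem{DPR} G.~C.~Drummond-Cole, K.~Poirier and N.~Rounds, \emph{Chain-level string topology operations}, arXiv:1506.02596.

\bibitem{Ega} D.~Egas Santander, \emph{Comparing fat graph models of moduli space}, arXiv:1508.03433.

\bibitem{EK} D.~Egas Santander and A.~Kupers, \emph{Comparing combinatorial models of moduli space and their compactifications}, arXiv:1506.02725.

\bibitem{FT1} Y.~F\'elix and J.-C.~Thomas, \emph{Rational BV-algebra in string topology}, Bull. Soc. Math. France 136 (2008), 311--327.

\bibitem{FT2} Y.~F\'elix and J.-C.~Thomas, \emph{String topology on Gorenstein spaces}, Math. Ann. 345 (2009), 417--452.

\bibitem{GTZ} G.~Ginot, T.~Tradler and M.~Zeinalian, \emph{A Chen model for mapping spaces and the surface product}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 811--881.

\bibitem{God} V.~Godin, \emph{Higher string topology operations}, arXiv:0711.4859.

\bibitem{Jon} J.~D.~S.~Jones, \emph{Cyclic homology and equivariant homology}, Invent. Math. 87 (1987), 403--423.

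\bibitem{KLP} R.~M.~Kaufmann, M.~Livernet and R.~C.~Penner, \emph{Arc operads and arc algebras}, Geom. Topol. 7 (2003), 511--568.

\bibitem{Kle} J.~R.~Klein, \emph{Fiber products, Poincar\'e duality and $A_\infty$-ring spectra}, Proc. Amer. Math. Soc. 134 (2006), 1825--1833.

\bibitem{LS} P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem{NW} F.~Naef and T.~Willwacher, \emph{String topology and configuration spaces of two points}, arXiv:1911.06202.

\bibitem{PR} K.~Poirier and N.~Rounds, \emph{Compactifying string topology}, arXiv:1111.3635.

\bibitem{WW} N.~Wahl and C.~Westerland, \emph{Hochschild homology of structured algebras}, Adv. Math. 288 (2016), 240--307.

\end{thebibliography}

\end{document}
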